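# Semantic and weighted path orders: exact simulation and linear-time comparison

Claude

*Autonomous unpublished manuscript*

## Abstract

Saito and Hirokawa proved that generalized weighted path orders (GWPOs) with total status are semantic path orders (SPOs). They derived from this a ground-total subclass and a subclass with efficient term comparison. We strengthen the simulation theorem and its algorithmic consequences.

We give necessary and sufficient conditions for simulation under an arbitrary partial status. We show that throughout the ground-total subclass, ground terms can be compared with linearly many comparisons in the underlying orders. In particular, the lexicographic path order (LPO) with a total precedence is decidable on ground terms in linear time, improving Snyder's $O(N\log N)$ bound. For terms with variables, we enlarge the efficient subclass and prove that the new condition is sharp. Finally, under the Hitting Set Conjecture, one variable or one incomparable pair of symbols makes LPO comparison essentially quadratic.

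## 1. Previous results and what is new

Throughout, $N=|s|+|t|$ is the total size of the two terms being compared.

**Simulation.** Saito and Hirokawa [SH26], extending [SH23], introduced the GWPO as a common generalization of the weighted path order (WPO) [YKS15] and the SPO [KL80, BFR00]. They proved that GWPOs are SPOs in the reduction-order setting (Theorem 3.33), and in the reduction-pair setting when the status is total (Theorem 4.24).

They raise the question of a better construction for partial statuses. Their two counterexamples do not settle it. Example 4.23 keeps the status fixed, and Example 4.25 is not well-founded.

**Comparison.** The best general bound recorded in [SH26] is $O(N^2)$ comparisons in the underlying orders, following Löchner's LPO algorithm [L06a]. Their Theorem 3.37 gives $O(N)$ comparisons for "sensible" and "admissible" parameters, in analogy with the Knuth–Bendix order [L06b].

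For the LPO with a total precedence on ground terms, the best previous bound I know is Snyder's $O(N\log N)$ time [S93]. Problem 30 of the RTA list [RTA] asks for the complexity of such problems. It notes that Snyder's technique extends neither to variables nor to partial precedences.

| Question | Previously | Here |
|---|---|---|
| When is a GWPO an SPO? | If the status is total | Exact criteria for all statuses; no general simulation exists (Theorem 1) |
| Ground-total GWPOs, ground terms | $O(N^2)$ comparisons | At most $7N$ (Theorem 2) |
| Ground LPO, total precedence | $O(N\log N)$ time | $O(N)$ time (Theorem 2) |
| $O(N)$ comparisons on all terms | Sensible and admissible parameters | A weaker, sharp condition (Theorem 3) |
| LPO with variables or partial precedence | $O(N^2)$ time | Exponent 2 is conditionally optimal (Theorem 4) |

## 2. Definitions and statements

### The orders

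We follow [SH26]. Arities in the signature are bounded.

An *order pair* $C=(\sqsupseteq_C,\sqsupset_C)$ consists of a quasi-order and a strict order such that composing them in either order gives a subrelation of $\sqsupset_C$. It is *stable* if both relations are closed under substitutions, and *well-founded* if $\sqsupset_C$ is. Write $u\equiv_C v$ for $u\sqsupseteq_C v\sqsupseteq_C u$.

The *lexicographic combination* $AB$ of two order pairs is again an order pair. It has $s\sqsupset_{AB}t$ if $s\sqsupset_A t$, or if $s\sqsupseteq_A t$ and $s\sqsupset_B t$. Its weak relation is defined in the same way, with $\sqsupseteq_B$ in place of $\sqsupset_B$.

A *partial status* $\pi$ assigns to each symbol an increasing list of its argument positions. It is *total* if every position is listed. We write $s_1,\dots,s_m$ for the *$\pi$-arguments* of $s$, meaning the arguments at the listed positions. A variable has none.

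For relations $(\ge,>)$, a *tie* is a pair $(s,t)$ with $s\ge t$ and $s\not>t$. Lists are compared lexicographically by skipping ties from the left. At the first pair that is not a tie, both $>^{\rm lex}$ and $\ge^{\rm lex}$ hold if that pair is in $>$, and otherwise neither holds. If one list runs out first, the lengths are compared.

The **GWPO** $G=(\ge,>)$ induced by $A,B,\pi$ is defined as follows. We have $s\ge t$ if

1. $s\sqsupset_A t$, or
2. $s\sqsupseteq_A t$ and one of the following holds:
   - (a) $s_i\ge t$ for some $i$;
   - (b) $s,t$ are not variables, $s>t_j$ for all $j$, and either (i) $s\sqsupset_B t$, or (ii) $s\sqsupseteq_B t$ and $(s_1,\dots,s_m)\ge^{\rm lex}(t_1,\dots,t_n)$;
   - (c) $s=t$ is a variable.

The relation $>$ is defined by the same clauses, omitting (c) and using $>^{\rm lex}$.

This is the *pair version*. In the *order version*, $\pi$ is total, $>$ is defined by the same clauses, and $\ge$ is the reflexive closure of $>$.

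The **SPO** $S[C,\rho]=(\ge_S,>_S)$ is defined by clauses (a)–(c) alone, with a pair of relations $C$ in place of $B$ and a status $\rho$ in place of $\pi$. A WPO is a GWPO in which $A$ comes from an algebra and $B$ from a precedence on root symbols. The LPO is the order version in which $A$ is trivial (everything is weakly related, nothing strictly) and $B$ comes from a precedence.

The monotonic variants are obtained by intersecting with the rewrite preorders of the underlying reduction triples. Deciding them takes at most two further tests, so we work with $G$.

**Standing hypothesis.** As in [SH26, Theorems 3.21 and 4.13], $A$ and $B$ are stable well-founded order pairs. Also, $A$ is *$\pi$-simple*: $s\sqsupseteq_A s_i$ or $s\sqsupset_A s_i$ for every $\pi$-argument $s_i$ of every term $s$.

We use the following facts, valid in both versions.

- **(G1)** $G$ is a stable well-founded order pair, ${>}\subseteq{\ge}$, and $s>s_i$ for every $\pi$-argument [SH26, Theorem 3.21 and Appendix A].
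- **(G2)** If $s\ge t$, then $s\sqsupseteq_A t$ or $s\sqsupset_A t$. This is immediate from the definition.
- **(G3)** No variable $x$ satisfies $x\sqsupset_A t$, since iterating $x\mapsto t$ would give an infinite descent. Hence $x>t$ never holds, and $x\ge t$ holds only for $t=x$.

### Simulation

For a status $\rho$, put $V_\rho(x)=\{x\}$ for a variable $x$. For any other term $s$, let $V_\rho(s)$ be the union of $V_\rho$ over its $\rho$-arguments.

Say that $\rho$ *covers* $A$ if $s\sqsupset_A x$ implies $x\in V_\rho(s)$, for all terms $s$ and variables $x$. Say that *ties decompose along $\rho$* if, for every tie between non-variable terms, their lists of $\rho$-arguments have equal length and are tied componentwise. Finally, with distinct variables $x_1,\dots,x_n$, put
$$\pi^*(f)=\pi(f)\cup\{i : f(x_1,\dots,x_n)\sqsupset_A x_i\}.$$

**Theorem 1.** *Consider the pair version with an arbitrary partial status $\pi$.*

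- *(a) $G$ and $S[AB,\pi]$ agree on all pairs $(s,t)$ with $V_\pi(t)=\varnothing$, and hence on ground terms. They agree everywhere if and only if $\pi$ covers $A$.*
- *(b) $G=S[C,\rho]$ for some $C$ and $\rho$ if and only if $\pi^*$ covers $A$ and the ties of $G$ decompose along $\pi^*$.*
- *(c) There is a WPO reduction pair, with a linear interpretation over $\mathbb N$, that is not contained in any SPO induced by a stable well-founded order pair, whatever its status.*

A total status always covers $A$. Indeed, if $s\sqsupset_A x$ and $x$ does not occur in $s$, then substituting $s$ for $x$ gives $s\sqsupset_A s$. So (a) contains the equality in [SH26, Theorem 4.24]. Part (c) answers their question negatively.

### Comparison

A *query* takes two terms and reports which of $\sqsupseteq_A,\sqsupset_A,\sqsupseteq_B,\sqsupset_B$ hold between them, in each direction. Time bounds refer to a word RAM. Terms are given as trees, and symbols as integers bounded by a polynomial in $N$.

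An order pair $C$ is *almost total on ground terms* if all ground $u,v$ satisfy $u\sqsupset_C v$, $v\sqsupset_C u$ or $u\equiv_C v$. It *discriminates root symbols* if $f(\bar u)\equiv_C g(\bar u)$ implies $f=g$.

**Theorem 2.** *Let $A$ and $B$ be almost total on ground terms. In the order version, assume also that $B$ discriminates root symbols.*

- *(a) Two ground terms can be compared in $G$ with at most $7N$ queries.*
- *(b) In the order version, this takes deterministic time $O(N)$ in addition to the queries. The same holds in the pair version if each subterm comes with a polynomially bounded integer identifying its $\equiv_{AB}$-class.*

The hypotheses for the order version are exactly those under which [SH26, Lemma 3.45] proves ground totality.

In particular, the ground LPO with a total precedence is decidable in time $O(N)$, given constant-time comparison of symbols.

The same holds for every fixed WPO over a finite signature with a total precedence, any partial status, and an interpretation that is max/plus or linear with variable coefficients in $\{0,1\}$. There the values of all subterms are $O(N)$ and are computed in one pass.

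Call $A$ *tail-strict* if $s\sqsupset_A s_i$ for every term $s$ and every $\pi$-argument $s_i$ with $i\ge2$.

**Theorem 3.** *The following hold in both versions.*

- *(a) If $A$ is tail-strict, then $s>t$ and $s\ge t$ can be decided for arbitrary terms with at most $N-1$ queries, whatever $B$ is.*
- *(b) No further position can be exempted. Suppose the signature has infinitely many constants, and let $k$ be a position in $\pi(f)$ other than the first. There is a max/plus interpretation, strictly simple at every position except $(f,k)$, for which deterministic WPO comparison with an unknown precedence needs $\Omega(N^2)$ queries.*

Admissibility in [SH26] requires each symbol to be strictly simple in all arguments, or else unary and maximal for $B$. It therefore implies tail-strictness. Part (a) drops sensibility, maximality and the restriction to unary symbols. For example, it allows the interpretation $\max(x,y+1)$ with any precedence.

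The *Hitting Set Conjecture* [AVW16] concerns two lists of $n$ subsets of a universe of size $c\log n$. The problem is to decide whether some set in the first list meets every set in the second. The conjecture says that there is no $\varepsilon>0$ such that this is solvable in time $O(n^{2-\varepsilon})$ for every $c$.

**Theorem 4.** *Assume the Hitting Set Conjecture. For no $\varepsilon>0$ is LPO comparison possible in time $O(N^{2-\varepsilon})$. This holds over a fixed finite signature in each of these cases:*

- *(a) the precedence is fixed and total, and the terms use only one variable;*
- *(b) the terms are ground, and the precedence is fixed with exactly one incomparable pair.*

Only Theorem 4 is conditional.

## 3. Proof of Theorem 1

Every SPO $S[C,\rho]$ has the following two properties.

- **(S1)** We have $s\ge_S x$ if and only if $x\in V_\rho(s)$. In that case $s>_Sx$ unless $s=x$. A variable is weakly above only itself, and strictly above nothing.
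- **(S2)** Ties decompose along $\rho$.

For (S1), only clauses (a) and (c) can apply. For (S2), a tie between non-variable terms must come from (b)(ii), with lists related by $\ge^{\rm lex}$ but not by $>^{\rm lex}$.

**Part (a).** Let $S=S[AB,\pi]$. Both relations of $S$ are contained in those of $G$ [SH26, Lemma 4.20].

For the converse, let $X$ be a set of terms closed under taking $\pi$-arguments. Suppose that $s\sqsupset_A x$ implies $x\in V_\pi(s)$ for every variable $x\in X$. We show by induction on $|s|+|t|$ that, for $t\in X$, each relation of $G$ between $s$ and $t$ also holds in $S$.

Clauses 2(a)–(c) become the corresponding clauses of $S$ by the induction hypothesis. So suppose $s\sqsupset_A t$. By (G3), $s$ is not a variable.

- If $t$ is a variable, then $t\in V_\pi(s)$, and (S1) applies.
- Otherwise simplicity gives $s\sqsupset_A t_j$ for every $j$, so $s>_St_j$ by induction. Since $s\sqsupset_{AB}t$, clause (b)(i) gives both $s>_St$ and $s\ge_St$.

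We may always take $X=\{t:V_\pi(t)=\varnothing\}$. If $\pi$ covers $A$, we may take all terms. Conversely, if $G=S$, then $s\sqsupset_A x$ implies $s\ge_Sx$, so $\pi$ covers $A$ by (S1).

**Part (b).** By the definition of $G$, (G1) and (G3),
$$f(x_1,\dots,x_n)>x_i\iff i\in\pi^*(f).\tag{1}$$
If $G=S[C,\rho]$, then (1) and (S1) force $\rho=\pi^*$. The two conditions then follow from (S1) and (S2).

Now assume the two conditions. By (1) and stability, every term is greater than its $\pi^*$-arguments. Moreover,
$$s\ge x\iff x\in V_{\pi^*}(s).\tag{2}$$
The direction from right to left follows by transitivity. The other direction is an induction on $s$, using covering in clause 1 and $\pi\subseteq\pi^*$ in clause 2(a).

Let $S=S[G,\pi^*]$. We show by induction on $|s|+|t|$ that $S$ and $G$ agree on $(s,t)$. If either term is a variable, this follows from (2), (G3) and (S1). Let both be non-variable terms.

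If $s>t$, then $s$ is greater than every $\pi^*$-argument of $t$, in $G$ and hence in $S$. So clause (b)(i) of $S$ applies.

If $s\not>t$, then no $\pi^*$-argument of $s$ is $\ge t$. So neither (a) nor (b)(i) of $S$ applies. If also $s\not\ge t$, then (b)(ii) fails too.

The remaining case is a tie of $G$. Then the $\pi^*$-argument lists are tied componentwise, and $s$ is greater than every $\pi^*$-argument of $t$. By induction both statements hold in $S$. So (b)(ii) gives $s\ge_St$ but not $s>_St$.

**Part (c).** Take $f_{\mathcal A}(x,y)=x+y+1$ and $\pi(f)=[\,]$. The WPO satisfies $f(x,y)\ge x$ and $f(x,y)\ge f(y,x)$.

Suppose $S[C,\rho]$ satisfies both, where $C$ is a stable well-founded order pair. By (S1), $1\in\rho(f)$. The second inequality cannot be strict, since exchanging $x$ and $y$ would give a cycle. So it is a tie, and (S2) gives $x\ge_Sy$. This contradicts (S1). ∎

*Remark.* The simulations carry over to the monotonic variants. In (a), both sides are intersected with the same preorders. In (b), let $\ge_{MG}$ be the weak relation of the monotonic GWPO. It is a rewrite preorder contained in $\ge$ [SH26, Theorem 4.13]. So $(\ge_{MG},\ge,>)$ is a reduction triple, and with status $\pi^*$ it induces the reduction pair $(\ge_{MG},>)$. Part (c) carries over because a monotonic SPO is contained in its SPO.

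## 4. Proof of Theorem 2

We represent each term by a list, so that comparing two terms costs at most the smaller of their heights, apart from a linear amortized total. We then show that the heights paid in building all the lists sum to $O(N)$.

The lists are maintained by the stack procedure familiar from Cartesian trees [GBT84]. The charging of minima along forests is the idea of [CN85].

### 4.1 Keys

We first treat the pair version. By Theorem 1(a), $G$ equals $S[AB,\pi]$ on ground terms.

The pair $AB$ is almost total on ground terms. Let the *label* $\lambda(u)$ be the $\equiv_{AB}$-class of $u$. Labels are linearly ordered by $\sqsupset_{AB}$, and one query compares two labels.

View $s$ and $t$ as two disjoint ordered trees in which the children of a node are its $\pi$-arguments. Each node stands for its original subterm, and distinct occurrences are distinct nodes. Let $n\le N$ be the number of nodes.

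Write $u\sim v$ for $u\ge v\ge u$, and $[u]$ for the $\sim$-class of $u$. The *key* of $u$ is
$$\kappa(u)=(\lambda(u),[u_1],\dots,[u_m]).$$
Keys, and later lists of keys, are ordered lexicographically. A proper prefix is smaller.

**Lemma 5.** *Exactly one of $u>v$, $u\sim v$, $v>u$ holds. Moreover:*

- *(i) $u\sim v$ if and only if $\kappa(u)=\kappa(v)$;*
- *(ii) $u>v$ if and only if either $u_i\ge v$ for some $i$, or $\kappa(u)>\kappa(v)$ and $u>v_j$ for all $j$.*

*Proof.* The three cases exclude each other by (G1). We use induction on $|u|+|v|$, so the two keys are comparable.

If the keys are equal, then $u>u_j\ge v_j$ for all $j$. Clause (b)(ii) gives $u\ge v$, and symmetrically $v\ge u$.

Otherwise, say $\kappa(u)>\kappa(v)$. If $u>v_j$ for all $j$, then $u>v$ by clause (b). If not, induction gives $v_j\ge u$ for some $j$, so $v>u$.

This proves trichotomy and (i). Statement (ii) is then the definition of the SPO. ∎

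Suppose $\pi$ is total and $B$ discriminates root symbols. By (i) and induction, $\sim$ is syntactic equality. So on ground terms $\ge$ is the reflexive closure of $>$, and the pair and order versions satisfy the same recursion and coincide. It therefore suffices to treat the pair version.

### 4.2 Record lists

For each non-leaf $u$, choose a greatest child $u^*$, its *main child*. The other children are *side children*. The maximal paths $u,u^*,u^{**},\dots$ are the *spines*. They partition the nodes.

Define the *record list* $R(u)$ as follows. Start with $R(u^*)$, or with the empty list if $u$ is a leaf. Delete the entries whose key is less than $\kappa(u)$. Then append $u$.

No proper descendant of $u$ has key $\kappa(u)$, by Lemma 5(i). Induction gives these properties:

- The entries of $R(u)$ lie on the spine of $u$, deepest first, and the last entry is $u$.
- Their keys strictly decrease. So the deleted entries always form a suffix.
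- The prefix of $R(u)$ ending at an entry $r$ is $R(r)$.

Let $K(u)$ be the list of keys of $R(u)$.

**Lemma 6.** *We have $u>v$ if and only if $K(u)>K(v)$, and $u\sim v$ if and only if $K(u)=K(v)$.*

*Proof.* Let $L$ be a strictly decreasing list of keys, and $k$ a key not in $L$. Let $P$ be the prefix of entries greater than $k$, and let $L\oplus k$ be $P$ followed by $k$. Clearly $L\oplus k>L$. We also have:
$$\text{if } M>L \text{ and all entries of } M \text{ exceed } k,\text{ then } M>L\oplus k.\tag{3}$$
Indeed, if $P$ is not a prefix of $M$, then $M$ is larger at its first difference from $P$. If $P$ is a prefix of $M$, it is a proper one because $M>L\ge P$, and the next entry of $M$ exceeds $k$.

By definition $K(u)=K(u^*)\oplus\kappa(u)$, where $K(u^*)$ is read as empty for a leaf. By trichotomy it suffices to prove the two forward implications. We use induction on $|u|+|v|$.

If $u\sim v$, then the keys agree, and either both nodes are leaves or $u^*\sim v^*$. Hence $K(u)=K(v)$.

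Let $u>v$. If $u$ has a child that is $\ge v$, then $u^*\ge v$, so $K(u)>K(u^*)\ge K(v)$.

Otherwise Lemma 5(ii) gives $\kappa(u)>\kappa(v)$ and $u>v_j$ for all $j$. So $K(u)>K(v^*)$, by induction or because the latter list is empty. Every entry of $K(u)$ is at least $\kappa(u)$, and so exceeds $\kappa(v)$. Now (3) gives $K(u)>K(v)$. ∎

### 4.3 The algorithm

We maintain a partition of the nodes into *blocks* of nodes known to be equivalent. Initially all blocks are singletons. Two mutually recursive procedures return "less", "equal" or "greater".

**Cmp$(u,v)$** compares $u$ and $v$. It calls Key on corresponding entries of $R(u)$ and $R(v)$, from the front, and returns the first unequal result. If there is none, it compares the lengths.

**Key$(u,v)$** compares $\kappa(u)$ and $\kappa(v)$:

1. If $u$ and $v$ are in the same block, return "equal".
2. Query $(u,v)$. If the labels differ, return their order.
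3. Call Cmp$(u_i,v_i)$ for $i=1,2,\dots$ and take the first unequal result. If there is none, compare the numbers of children.
4. If the result is "equal", merge the two blocks. Return the result.

The recursion terminates because step 3 passes to children. It is correct by Lemmas 5 and 6.

The main algorithm processes the nodes bottom-up. At a node $u$ it does the following.

- **Selection.** Find $u^*$ by scanning the children, using Cmp to compare each with the greatest one so far.
- **Deletion.** Start from $R(u^*)$. *Test* whether $\kappa(u)>\kappa(r)$ for the last entry $r$. If so, the test is *successful*: delete $r$ and repeat. When a test fails or the list is empty, append $u$.

A test performs steps 2 and 3 on $(u,r)$, with one shortcut. If it reaches a pair $(u_i,r_i)$ in which $u_i$ is the main child, it answers "greater" without calling Cmp. This is correct because $r_i$ is a proper descendant of $u^*$.

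Finally, the algorithm calls Cmp$(s,t)$.

### 4.4 Counting queries

Let $h(u)$ be the number of nodes on a longest downward path from $u$, and put $\mu(u,v)=\min(h(u),h(v))$. There are three kinds of queries.

**Queries made directly by tests: at most $2n$.** Along a spine, the record lists evolve as a single stack. So each node is deleted at most once. Each node $u$ also performs at most one unsuccessful test.

**Queries made directly by Key calls returning "equal": fewer than $n$.** Such a call starts with $u\sim v$ in different blocks. Its nested calls involve only nodes strictly smaller than $u$, so they do not touch these two blocks. The call therefore ends by merging two distinct blocks.

**Queries made directly by the other Key calls.** Call these queries *decisive*.

A call returning "equal" has only nested calls returning "equal". Every call has at most one direct subcall with an unequal result. So the decisive queries inside Cmp$(u,v)$ form a single chain. Each step of the chain passes to proper descendants on both sides. Hence
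$$\text{Cmp}(u,v)\text{ makes at most }\mu(u,v)\text{ decisive queries, and none if }u\sim v.\tag{4}$$
We show that there are at most $4n$ decisive queries in total.

For a set $W$ of nodes, put
$$e(W)=\sum_{w\in W}h(w)-\max_{w\in W}h(w),$$
where the maximum over the empty set is $0$.

**Lemma 7.**

- *(i) The sum of $\mu$ over the edges of any forest with vertex set $W$ is at most $e(W)$.*
- *(ii) If $C_u$ is the set of children of $u$, then $\sum_u e(C_u)=n-h(s)-h(t)$.*
- *(iii) If $W_P$ is the set of side children of the nodes of a spine $P$, then $\sum_P e(W_P)\le n$.*

*Proof.* (i) Root each component, choosing a vertex of maximum $h$ as one of the roots. Charge each edge to its endpoint farther from the root.

(ii) Since $\max_{w\in C_u}h(w)=h(u)-1$, the sum equals
$$\sum_{w\ne s,t}h(w)-\sum_u(h(u)-1)=n-h(s)-h(t).$$

(iii) Let $\mathrm{top}(P)$ be the highest node of $P$. Then $h(\mathrm{top}(P))\le|P|+\max_{w\in W_P}h(w)$. Every side child is the top of its own spine. Therefore
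$$\sum_Pe(W_P)\le\sum_P\Bigl(h(\mathrm{top}(P))-\max_{w\in W_P}h(w)\Bigr)\le\sum_P|P|=n.\qquad∎$$

We now apply (4) to the calls of Cmp made by the main algorithm.

*Selection and the final call cost at most $n$.* The pairs compared during selection at $u$ form a tree on $C_u$. The final call costs at most $h(s)$. Apply Lemma 7(i) and (ii).

Each test $(u,r)$ makes at most one call Cmp$(u_i,r_i)$ with an unequal result. By the shortcut, $u_i$ is a side child. There are two cases for $r_i$.

*Calls in which $r_i$ is a side child cost at most $2n$.* Here $u_i,r_i\in W_P$, where $P$ is the spine of $u$. Regard each such call as an edge on $W_P$.

For successful tests, direct the edge from $r_i$ to $u_i$. Each vertex has out-degree at most one, because $r$ is deleted at most once. There is no directed cycle, because $u$ lies strictly above $r$. So these edges form a forest.

For unsuccessful tests, direct the edge from $u_i$ to $r_i$. Each $u$ has at most one such test, so these edges also form a forest. Apply Lemma 7(i) and (iii) to both forests.

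*Calls in which $r_i=r^*$ cost at most $n$.* We claim that there is at most one such call for each $u$ and $i$.

Suppose two entries $r'$ and $r$ of $R(u^*)$ both give one, with $r'$ earlier in the list. Then $\kappa(r')>\kappa(r)$. Both keys agree with $\kappa(u)$ in the label and in the first $i-1$ children. Since $r'$ is deeper than $r$ on the same spine, $r'_i$ is a proper descendant of $r^*=r_i$. So $r_i>r'_i$, and hence $\kappa(r)>\kappa(r')$. This contradiction proves the claim.

Such a call costs at most $\mu(u_i,r^*)\le\mu(u_i,u^*)$. The pairs $(u_i,u^*)$ form a star on $C_u$. Apply Lemma 7(i) and (ii).

The total number of queries is at most $2n+n+4n\le7N$. This proves Theorem 2(a).

### 4.5 Linear time

We use three published tools.

- The isomorphism classes of all subtrees of an ordered tree with polynomially bounded integer labels can be computed in linear time. This uses radix sorting and common-subexpression identification [DST80].
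- After linear preprocessing of a string of length $O(n)$ over $\{1,\dots,n\}$, the length of the longest common prefix of two suffixes can be found in constant time [F97, HT84].
- In a tree growing by $n$ leaf insertions, $q$ *characteristic ancestor* operations can be answered online in total time $O(n+q)$ [G17]. Such an operation returns the nearest common ancestor of two vertices and its children leading towards them.

By Lemma 5(i), the $\sim$-classes are the isomorphism classes of the $\lambda$-labelled subtrees. In the order version they are the classes of syntactically equal subterms. In either case we compute them first. Equivalence can then be checked in constant time, and no merging is needed.

Concatenate the lists of classes of children of all nodes into one string. The second tool finds the first inequivalent pair of children of two nodes in constant time, independently of the arities. So a Key call or a test takes constant time, at most one query, and at most one Cmp call.

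Store each $R(u)$ by a pointer to its penultimate entry. By Lemma 6, the lists $K(u)$ correspond bijectively to the classes $[u]$. Every nonempty prefix of $K(u)$ is $K(r)$ for a descendant $r$ of $u$. Hence the processed classes, together with a root for the empty list, are the vertices of the trie of these lists. Processing a node adds at most one leaf to this trie. We store a processed representative at each non-root vertex.

To execute Cmp$(u,v)$, find the characteristic ancestors of $[u]$ and $[v]$ in the trie. If one is an ancestor of the other, the answer is immediate. Otherwise we obtain the classes of the first differing entries, and call Key on their representatives.

Equivalent nodes have equal height, so (4) and the count in §4.4 remain valid. Thus there are $O(N)$ calls, tests and trie operations, and the total time is $O(N)$. ∎

## 5. Proof of Theorem 3

**Part (a).** Let $\mathrm{val}(s,t)$ be $2$ if $s>t$, be $1$ for a tie, and be $0$ otherwise. Make one query on $(s,t)$ and use the first applicable rule.

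1. If $s\sqsupset_A t$, return 2. Otherwise, if $s\not\sqsupseteq_A t$, return 0.
2. If $s$ is a variable, return 1 if $s=t$, and 0 otherwise.
3. If $t$ is a variable, or neither $s\sqsupset_Bt$ nor $s\sqsupseteq_Bt$ holds: return 2 if $s_1$ exists and $\mathrm{val}(s_1,t)\ge1$, and 0 otherwise.
4. If $s\sqsupset_Bt$: return 2 if $t_1$ does not exist or $\mathrm{val}(s,t_1)=2$, and 0 otherwise.
5. Compute $\mathrm{val}(s_k,t_k)$ for $k=1,2,\dots$ and return the first value other than 1. If there is none, return 2, 1 or 0 according as $s$ has more, equally many or fewer $\pi$-arguments than $t$. In the order version, return 0 instead of 1 if the root symbols differ.

Rules 1 and 2 are correct by (G2) and (G3). After rule 1 we have $s\sqsupseteq_At$ and $s\not\sqsupset_At$. Tail-strictness then has two consequences.

- For $i\ge2$, $s_i\ge t$ is impossible. With (G2) and $s\sqsupset_As_i$, it would give $s\sqsupset_At$.
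- For $j\ge2$, we have $s>t_j$, because $s\sqsupseteq_At\sqsupset_At_j$.

In rule 3, only clause 2(a) can apply, so the first consequence proves the rule.

In rule 4, the stated condition is sufficient by the second consequence and clause 2(b)(i). It is necessary even for $s\ge t$, because $t>t_1$.

In rule 5, we have $s\sqsupseteq_Bt$ and $s\not\sqsupset_Bt$. We must show that the lexicographic comparison alone decides. If the lists are related by $\ge^{\rm lex}$ and $t_1$ exists, then $s>s_1\ge t_1$. So the side conditions of clause 2(b) hold automatically. If clause 2(a) applies, then $s_1\ge t$. Then either $t_1$ does not exist or $s_1>t_1$, so the lists are already related by $>^{\rm lex}$. This proves rule 5.

In every rule, the sizes of the terms in the recursive calls sum to at most $|s|+|t|-1$. By induction, the number of queries is at most $|s|+|t|-1$.

**Part (b).** Interpret
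$$f_{\mathcal A}(\bar x)=\max\bigl(\{x_k\}\cup\{x_i+1:i\ne k\}\bigr),$$
and interpret every other symbol by $\max(0,x_1+1,\dots,x_m+1)$. Call the value of a ground term its *weight*. Constants have weight 0.

Choose distinct constants $o,a_1,\dots,a_n,b_1,\dots,b_n$. For $M\in\{0,1\}^{n\times n}$, let the precedence have $a_i\succ b_j$ exactly when $M_{ij}=1$, and no other relations between distinct symbols.

Let $\langle u,v\rangle$ be the $f$-term with $u$ at the first position of $\pi(f)$, with $v$ at position $k$, and with $o$ elsewhere. Put $U_{n+1}=T_{n+1}=o$, and for $i,j\le n$ put
$$U_i=\langle a_i,U_{i+1}\rangle,\qquad D_j=\langle b_j,o\rangle,\qquad T_j=\langle D_j,T_{j+1}\rangle.$$
Let $s=\langle U_1,o\rangle$ and $t=T_1$, so $N=O(n)$. For $i,j\le n$, the terms $U_i,D_j$ have weight 1, and the terms $s,T_j$ have weight 2.

Compare $U_i$ with $D_j$. By weight, $U_i$ is greater than every argument of $D_j$, and clause 2(a) can only use $U_{i+1}$. The first arguments satisfy $a_i>b_j$ if $M_{ij}=1$, and $a_i\not\ge b_j$ otherwise. Thus
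$$U_i\ge D_j\iff U_i>D_j\iff M_{ij}=1\ \text{ or }\ U_{i+1}\ge D_j.$$

Now compare $s$ with $T_j$. By weight, clause 2(a) is impossible, and $s$ is greater than every argument of $T_j$ except possibly $T_{j+1}$. Thus
$$s>T_j\iff U_1>D_j\ \text{ and }\ s>T_{j+1}.$$

Since $o\not\ge D_j$ and $s>o$, we conclude that $s>t$ if and only if every column of $M$ contains a 1.

A query reveals at most one entry of $M$. An adversary answers 0 unless the entry is the last unrevealed one in its column, when it answers 1. While some entry is unrevealed, filling the remaining entries with ones makes $s>t$ true, and filling them with zeros makes it false. So $n^2$ queries are necessary. ∎

## 6. Proof of Theorem 4

Let $u$ and $v$ have distinct root symbols $f$ and $g$. The precedences below have no equivalent distinct symbols. The definition of the LPO, transitivity and the subterm property give:

- **(∀)** If $f\succ g$, then $u\ge v\iff u>v\iff u>v_j$ for all $j$.
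- **(∃)** If $f\not\succ g$, then $u\ge v\iff u>v\iff u_i\ge v$ for some $i$.

Take binary symbols $g_1,\dots,g_5$, a unary symbol $p$ and a constant $a$, with
$$g_1\prec g_2\prec g_3\prec g_4\prec g_5\prec p\prec a.$$
In case (a), let $z$ be a variable. In case (b), let $z$ be a new constant with $p\prec z$, incomparable with $a$. In both cases, $p^i(a)\not\ge z$ and $p^i(z)\not\ge a$ for all $i$.

For $0\le k\le d$, put
$$c_k=g_5\bigl(p^{k+1}(z),\,p^{d-k}(a)\bigr).$$
We claim that $c_l\ge c_k$ only if $l=k$.

If $c_l\ge c_k$, then $c_l$ is greater than both arguments of $c_k$. By (∃), each of them is at most some argument of $c_l$. The preceding observation forces $p^{l+1}(z)\ge p^{k+1}(z)$ and $p^{d-l}(a)\ge p^{d-k}(a)$. So $l\ge k$ and $l\le k$, which proves the claim.

For a list of at least two terms, write
$$\Gamma_r(u^1,\dots,u^m)=g_r(u^1,g_r(u^2,\dots g_r(u^{m-1},u^m)\dots)).$$
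Given sets $X_1,\dots,X_n,Y_1,\dots,Y_n\subseteq\{1,\dots,d\}$ with $n\ge2$, put
$$\begin{aligned}
s^i&=\Gamma_4\bigl(c_0,c_0,(c_k)_{k\in\{1,\dots,d\}\setminus X_i}\bigr), & s&=\Gamma_2(s^1,\dots,s^n),\\
t^j&=\Gamma_3\bigl(c_0,c_0,(c_k)_{k\in Y_j}\bigr), & t&=\Gamma_1(t^1,\dots,t^n).
\end{aligned}$$
Applying (∀) and (∃) alternately, and the claim in the last line, gives
$$\begin{aligned}
s>t&\iff s>t^j\text{ for all }j,\\
s>t^j&\iff s^i\ge t^j\text{ for some }i,\\
s^i\ge t^j&\iff s^i>c_k\text{ for all }k\in Y_j\cup\{0\},\\
s^i>c_k&\iff k\notin X_i.
\end{aligned}$$
So $s>t$ fails exactly when some $Y_j$ meets every $X_i$.

The terms have size $O(nd^2)$ and are built within that time. For $d=c\log n$, an $O(N^{2-\varepsilon})$ comparison algorithm with $0<\varepsilon<1$ would solve the hitting set problem in time $O(n^{2-\varepsilon/2})$ for every $c$. This contradicts the conjecture. ∎
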